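\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\avg}{\operatorname*{mean}}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\m}{\mathsf m}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Determinants of Laplacians for Pullbacks of Conical Metrics: Arbitrary Ramification, Absolute Constants, and Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $f$ be any nonconstant meromorphic function on a compact Riemann surface $X$, and let $\m$ be a conical metric on the Riemann sphere. We evaluate the determinant of the Friedrichs Laplacian on $(X,f^*\m)$ with no undetermined constant. The genus and the ramification are arbitrary, and critical values may lie at conical points or at infinity. Nothing is assumed about the curvature: the formula holds whenever the regular part of the logarithm of the conformal factor belongs to $H^1$, and this condition is also necessary. The result extends to holomorphic maps between any two compact Riemann surfaces.

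\section{Introduction}

Explicit formulas for determinants of Laplacians on singular surfaces usually contain a factor that is only known to be constant on a moduli space. This is so for flat conical metrics~\cite{KK09,Kok} and for pullbacks of the round metric by generic meromorphic functions~\cite{KalKok}. Kalvin~\cite{K17} considered the pullback of a conical metric $\m=\rho|dz|^2$ of smooth curvature by a function $f:X\to\CP$ whose poles and critical points are simple and whose critical values $z_1,\dots,z_M$ avoid $\infty$ and the conical points. He obtained
\begin{equation}\label{old}
\Det'\Delta_F=C\det\Im\mathbb B\,|\tau|^2\prod_{k=1}^M\rho(z_k,\bar z_k)^{1/8},
\end{equation}
where $\mathbb B$ is the period matrix, $\tau$ is the Bergman tau-function, and $C$ is undetermined. Recently Liou~\cite{Liou} treated arbitrary ramification for the round metric, again with an undetermined constant. Absolute values have been found for special covers~\cite{KBelyi,K26} by means of the anomaly formula of~\cite{K21}, which is proved for metrics that are dilation analytic at their singularities. Here we drop all assumptions on $f$, compute the constant in every genus, and find the exact regularity required of $\m$.

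We call a measurable conformal metric $\m$ on a compact connected Riemann surface \emph{conical} if it has the following two properties.
\begin{enumerate}
\item In a local parameter $z$ centred at any point $q$ we have $\m=e^{2u}|z|^{2\gamma_q-2}|dz|^2$, where $\gamma_q>0$ and $e^{|u|}\in L^p_{loc}$ for all $p<\infty$. The points with $\gamma_q\neq1$ (conical points, of angle $2\pi\gamma_q$) are finite in number.
\item At each conical point $u$ \emph{has a value} $u_q$, that is, $\avg_{|z|<r}|u-u_q|^p\to0$ as $r\to0$ for all $p<\infty$.
\end{enumerate}
Any continuous $u$ is allowed. The metric has \emph{finite energy} if $u\in H^1_{loc}$ near every point. For $u\in H^1$ the integrability of $e^{p|u|}$ is automatic, and $u$ has a value as soon as its means over the discs $|z|<r$ converge. A continuous $u$ with $\partial\bar\partial u\in L^1$ lies in $H^1_{loc}$, so the metrics of~\cite{K17,K21,Liou} have finite energy.

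Let $\zeta(s)=\sum\lambda_j^{-s}$, $\Re s>1$, where $\lambda_j$ are the nonzero eigenvalues of the Friedrichs Laplacian of a conical metric in genus $g$. The classical value of $\zeta(0)$ is
$$
\zeta_*=\frac{1-g}3-1+\frac1{12}\sum_q\bigl(\gamma_q+\gamma_q^{-1}-2\bigr).
$$
We say that the determinant \emph{exists} if $\zeta$ continues meromorphically to $\Re s>0$, with no pole other than $s=1$, and the limit $\zeta'(0)=\lim_{s\to0+}(\zeta(s)-\zeta_*)/s$ is finite. We then set $\Det'\Delta=e^{-\zeta'(0)}$. If $\partial\bar\partial u\in L^p_{loc}$ for some $p>1$, as in~\cite{K17,Liou}, we prove that $\zeta$ is holomorphic at zero, so that this is the usual determinant.

Now let $X$ have genus $g$, let $f:X\to\CP$ have degree $N\geq1$, and let $n_P$ be the ramification index at $P\in X$. On $\CP$ use the local parameters $z-q$ and $1/z$. Let $\m$ be a conical metric for which $u$ has a value at each critical value of $f$. Our main result says that the determinant of the Friedrichs Laplacian $\Delta_F$ on $(X,f^*\m)$ exists \emph{if and only if} $\m$ has finite energy, and that in this case
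\begin{equation}\label{main}
\begin{aligned}
\frac{\Det'\Delta_F}{\Vol(f^*\m)}={}&\frac{\kappa^{1-g-N}}{(2\pi)^{4g/3}}\,\det\Im\mathbb B\,|\tau|^2\left(\frac{\Det'\Delta_\m}{\Vol(\m)}\right)^{N}\\
&\times\prod_{P:\,n_P>1}\Lambda(n_P,\gamma_{f(P)})\exp\left\{\Bigl(n_P-\frac1{n_P}\Bigr)\frac{u_{f(P)}}{6\gamma_{f(P)}}\right\}.
\end{aligned}
\end{equation}
Here $|\tau|^2$ is the explicit theta-function expression~\eqref{tau}, and
\begin{gather*}
\kappa=2^{-4/3}\pi^{-1}e^{1/6-4\zeta_R'(-1)},\\
\log\Lambda(n,\gamma)=\frac16\Bigl(2-n\gamma-\frac1{n\gamma}\Bigr)\log n+n\,\mathsf C(\gamma)-\mathsf C(n\gamma),\\
\mathsf C(\gamma)=2\zeta_B'(0;\gamma)-2\zeta_R'(-1)-\frac{(\gamma-1)^2}{6\gamma}\log2-\frac{\gamma-1}{12}+\frac12\log\gamma,
\end{gather*}
with the Riemann zeta function $\zeta_R$ and the Barnes zeta function $\zeta_B(s;\gamma)=\sum_{j,k\geq0}(\gamma j+k+1)^{-s}$. The factor $\Det'\Delta_\m/\Vol(\m)$ is itself evaluated by Theorem~\ref{T1} and Lemma~\ref{model} below. Theorem~\ref{T2} gives the formula for a target of any genus.

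For the round metric, \eqref{main} is the formula of~\cite{Liou} together with its constant. In the setting of~\eqref{old} we have $M=2N+2g-2$ and $\Lambda(2,1)=e^{\zeta_R'(-1)+1/12}$, so that with $\tau$ normalized by~\eqref{tau},
$$
C=N\Vol(\m)^{1-N}(\Det'\Delta_\m)^N(2\pi)^{-4g/3}\bigl(2^{2/3}\pi^{1/2}e^{3\zeta_R'(-1)}\bigr)^M.
$$
For example, take $f(w)=\frac{z_1+z_2}2+\frac{z_1-z_2}4(w+w^{-1})$, with $z_1,z_2$ not conical points. Then~\eqref{tau} gives $|\tau|^2=2^{-2/3}|z_1-z_2|^{1/2}$, and
$$
\Det'\Delta_F=2^{5/3}\pi e^{6\zeta_R'(-1)}\,\frac{(\Det'\Delta_\m)^2}{\Vol(\m)}\,|z_1-z_2|^{1/2}\bigl(\rho(z_1,\bar z_1)\rho(z_2,\bar z_2)\bigr)^{1/8}.
$$
At the other extreme, let $f$ be the Weierstrass function and let $\m$ be the flat metric with angles $\pi$ at its four critical values. Then~\eqref{main} reduces to $\Det'\Delta_F=(\Det'\Delta_\m)^2$. This is as it should be, since the nonzero spectrum of the torus is that of $\m$ taken twice.

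The proof has two parts. For metrics that are flat near their singularities, we combine the anomaly formula of~\cite{K21} with Faltings' formula~\cite{Fal} and Wentworth's evaluation of the bosonization constant~\cite{Wen}. The link between $|\tau|$ and a regularized Liouville action, which underlies this step, goes back to Kokotov and Korotkin~\cite{KK04}. The main new ingredient is the second part, Theorem~\ref{T1}: the Polyakov formula holds for exactly those conformal factors that lie in $H^1$. The closest earlier result is due to Park, Pfeffer and Sheffield~\cite{PPS}. They proved a Brownian loop version of the Polyakov formula for Lipschitz factors on smooth surfaces and asked about $H^1$. We borrow from them the idea of comparing the length of a loop with the length computed from a frozen conformal factor. We replace their sharp cutoff by an exponential one, which makes the discrepancy a nonnegative Jensen gap; the sharp cutoff is not treated here. The necessity part is in the spirit of~\cite{BBM}.

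Section~\ref{S2} collects estimates for heat kernels and Sobolev functions. In Section~\ref{S3} we find the high energy limit of the Jensen gap. Section~\ref{S4} derives from it the Polyakov formula for rough metrics, and Section~\ref{S5} contains the definition of $|\tau|$ and the proof of~\eqref{main}.

\section{Preliminaries}\label{S2}

A \emph{model metric} is a conical metric that is smooth outside the set $\Sigma$ of its conical points and flat near $\Sigma$. In Sections~\ref{S2}--\ref{S4} we fix a model metric $\mu_0$ on $X$. Its area element, gradient, curvature, Friedrichs Laplacian and heat kernel are $dA$, $\nabla$, $K_0$, $\Delta_0$ and $p_t$. We write $d=d(x,y)$ for the distance and put $r(x)=\min\{1,d(x,\Sigma)\}$. The symbol $\|\cdot\|$ is the norm of $L^2(dA)$, and $c,C,\delta$ are positive constants that may change from line to line. By H\"older's inequality, conditions 1 and 2 of the Introduction are unchanged if Lebesgue measure is replaced by $dA$.

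The surface $(X,\mu_0)$ is bi-Lipschitz to a smooth one. Hence the Sobolev--Poincar\'e, Trudinger and maximal inequalities hold on it~\cite{HK}, and $C_0^\infty(X\setminus\Sigma)$ is dense in $H^1(X)$. Moreover~\cite{SC}, $p_t\leq C$ for $t\geq1/2$, and
\begin{equation}\label{H1}
ct^{-1}e^{-Cd^2/t}\leq p_t(x,y)\leq Ct^{-1}e^{-cd^2/t},\qquad t\leq1.
\end{equation}
We also need two standard expansions, valid for $t\leq1$:
\begin{gather}
\bigl|p_t(x,y)-(4\pi t)^{-1}e^{-d^2/4t}\bigr|\leq C\bigl(1+t^{-1}e^{-cr(x)^2/t}\bigr)e^{-cd^2/t},\label{H2}\\
q_t(x):=p_t(x,x)-\frac1{4\pi t}=\frac{K_0(x)}{12\pi}+\sum_{P\in\Sigma}\frac{\chi_P(x)}tQ_P\Bigl(\frac{d(x,P)}{\sqrt t}\Bigr)+O(t).\label{H3}
\end{gather}
Here $\chi_P$ is a cutoff function equal to $1$ near $P$, $|Q_P(r)|\leq Ce^{-cr^2}$, and the integral of $Q_P$ over the infinite cone equals $\frac1{12}(\gamma_P^{-1}-\gamma_P)$, see~\cite{Ch,Kok}. On a smooth surface both follow from the Minakshisundaram--Pleijel expansion. On a flat cone the disc of radius $cr(x)$ about $x$ is Euclidean, so they follow from locality, scaling and~\eqref{H1}. Locality of the heat kernel joins the two cases. By~\eqref{H3}, the zeta function $\zeta_0$ of $\Delta_0$ is holomorphic in $\Re s>-1$ except for a pole at $1$, and $\zeta_0(0)=\zeta_*$.

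Let $\ell_t$ be the Brownian bridge measure of duration $t$, of total mass $\Tr e^{-t\Delta_0}$, on loops $\xi:\mathbb R/\mathbb Z\to X$. It is invariant under rotation of the parameter. Write $\la W\ra=\int_0^1W(s)\,ds$, and $\la U\ra=\la U\circ\xi\ra$ for a function $U$ on $X$. For bounded $U$ the Feynman--Kac formula reads $\Tr e^{-t(\Delta_0+U)}=\int e^{-t\la U\ra}d\ell_t$. The law of $\xi(0)$ has density $p_t(x,x)$. The law of $(\xi(0),\xi(s))$, averaged over $s$, has density
$$
k_t(x,y)=\frac1t\int_0^tp_{t'}(x,y)\,p_{t-t'}(x,y)\,dt'.
$$
For $t\leq T\leq1$ and some fixed $\varepsilon>0$, \eqref{H1} gives
\begin{equation}\label{k}
ct^{-1}p_{\varepsilon t}\leq k_t\leq Ct^{-3/2}d^{-1}e^{-cd^2/t},\qquad \int_0^Tk_t\,\frac{dt}t\leq Cd^{-4}e^{-cd^2/T}.
\end{equation}
For the upper bound use $t'^{-1}e^{-cd^2/t'}\leq Ct'^{-1/2}d^{-1}$ on $t'\leq t/2$. For the lower bound integrate over $t/3\leq t'\leq2t/3$.

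\begin{lemma}\label{Sob}
For $\varphi\in H^1(X)$ put $\varphi^\sharp(x)=\sup_r(\avg_{B(x,r)}|\nabla\varphi|^{3/2})^{2/3}$. Then $\|\varphi^\sharp\|\leq C\|\nabla\varphi\|$, and for almost all $x$ and all $r>0$
\begin{equation}\label{Sa}
\avg_{B(x,r)}|\varphi-\varphi(x)|^2\leq Cr^2\varphi^\sharp(x)^2.
\end{equation}
Moreover, for $2<p\leq3$,
\begin{equation}\label{Sb}
\iint|\varphi(x)-\varphi(y)|^pe^{2|\varphi(x)-\varphi(y)|}\,d^{-4}\,dA\,dA<\infty.
\end{equation}
\end{lemma}
\begin{proof}
The first claim is the maximal inequality in $L^{4/3}$. Let $\varphi_B$ be the mean of $\varphi$ over $B=B(z,r)$. The Sobolev--Poincar\'e inequality gives
$$
\bigl(\avg_B|\varphi-\varphi_B|^6\bigr)^{1/6}\leq C\min\{r\varphi^\sharp(z),\|\nabla\varphi\|\}.
$$
Summation over the radii $2^{-j}r$ proves~\eqref{Sa} at Lebesgue points. By Trudinger's inequality, $\avg_Be^{a|\varphi-\varphi_B|}$ is bounded uniformly in $B$ for each $a$. Hence, by H\"older's inequality, the mean of $|\varphi(x)-\varphi(y)|^pe^{2|\varphi(x)-\varphi(y)|}$ over $B\times B$ is at most $C\min\{1,r\varphi^\sharp(z)\}^p$. Since
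$$
d(x,y)^{-4}\leq C\int_X\int_0^{4\operatorname{diam}X}r^{-7}\,\mathbf 1_{\{x,y\in B(z,r)\}}\,dr\,dA(z),
$$
the integral~\eqref{Sb} is at most $C\int_X\int_0^\infty r^{-3}\min\{1,r\varphi^\sharp\}^p\,dr\,dA=C'\|\varphi^\sharp\|^2$.
\end{proof}

For a positive integrable function $W$ on $[0,1]$ define the Jensen gap
\begin{equation}\label{J}
J(W)=\la e^{-W}\ra-e^{-\la W\ra}=\bigl\la D(W,\la W\ra)\bigr\ra,\qquad D(a,b)=\int_b^a(a-y)e^{-y}dy\geq0.
\end{equation}

\begin{lemma}\label{Tay}
Let $W=we^{2\psi}$, where $w>0$ is a number. Put $h(w)=w^2e^{-w}$ and
$$
H(W)=\int_0^1\!\!\int_0^1h(W(s))\bigl(\psi(s)-\psi(s')\bigr)^2ds\,ds'.
$$
Then $|J(W)-H(W)|\leq C\la|\psi|^3e^{2|\psi|}\ra$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
Put $\epsilon^3=\la|\psi|^3e^{2|\psi|}\ra$ and $m_j=\la\psi^j\ra$, so that $|m_1|\leq\epsilon$ and $m_2\leq\epsilon^2$. Since $J\leq1$ and $H\leq C\epsilon^2$, we may assume that $\epsilon$ is small. The first three derivatives of $\Phi(y)=\exp(-we^y)$ are bounded uniformly in $w$ and $y$, and $\Phi''(0)-\Phi'(0)=h(w)$. We have
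$$
l:=\log\la e^{2\psi}\ra=2m_1+2m_2-2m_1^2+O(\epsilon^3).
$$
Taylor's formula now gives
$$
J=\la\Phi(2\psi)\ra-\Phi(l)=2h(w)(m_2-m_1^2)+O(\epsilon^3).
$$
Finally, $2(m_2-m_1^2)=\iint(\psi(s)-\psi(s'))^2ds\,ds'$ and $|h(W(s))-h(w)|\leq C|\psi(s)|$.
\end{proof}

\section{Explicit formula for $\J(+\infty)$}\label{S3}

Let $\varphi$ be a real function with $e^{|\varphi|}\in L^p(X)$ for all $p<\infty$, and put $V=e^{2\varphi}$. In this section we find the limit as $\lambda\to+\infty$ of
$$
\J(\lambda)=\int_0^\infty\frac{dt}t\int J(\lambda t\,V\circ\xi)\,d\ell_t(\xi)\geq0.
$$
We call $\varphi$ \emph{regular} if $\partial\bar\partial\varphi\in L^p_{loc}$ in holomorphic parameters, for some $p>1$. Then $\varphi\in W^{2,p}_{loc}\subset H^{1+\delta}_{loc}$, so $\varphi$ is H\"older continuous. We begin with the quadratic expressions
$$
b_t(\varphi)(x)=\int(\varphi(x)-\varphi(y))^2k_t(x,y)\,dA(y),\qquad
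e(\varphi,T)=\int\sup_{t\leq T}\Bigl|b_t(\varphi)-\frac{|\nabla\varphi|^2}{12\pi}\Bigr|\,dA.
$$

\begin{lemma}\label{bt}
If $\varphi\in H^1(X)$, then $b_t(\varphi)\leq C(\varphi^\sharp)^2$ for $t\leq1$, and $e(\varphi,T)\to0$ as $T\to0$. If $\varphi$ is regular, then $e(\varphi,T)=O(T^\delta)$.
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{k} and~\eqref{Sa} by summing over the annuli $d\sim2^j\sqrt t$, $j\in\mathbb Z$. Since $b_t(\cdot)(x)^{1/2}$ is a seminorm, it implies
\begin{equation}\label{dens}
e(\varphi,T)\leq e(\eta,T)+C\|\nabla(\varphi-\eta)\|\bigl(\|\nabla\varphi\|+\|\nabla\eta\|\bigr),\qquad\eta\in H^1(X).
\end{equation}
Let $\eta$ be smooth and locally constant near $\Sigma$, and put $[\eta]=\sup(|\nabla\eta|+|\nabla^2\eta|)$. Let $k_t^0$ be the Euclidean analogue of $k_t$. By~\eqref{H2},
$$
|k_t-k_t^0(d)|\leq C\bigl(t+e^{-cr(x)^2/t}\bigr)t^{-3/2}d^{-1}e^{-cd^2/t}.
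$$
In normal coordinates $v$ on $B(x,cr(x))$ we have $dA=(1+O(|v|^2))dv$ and $\eta(y)-\eta(x)=\nabla\eta(x)\cdot v+O([\eta]|v|^2)$. The complement of this ball contributes $O([\eta]^2e^{-cr(x)^2/t})$ to $b_t(\eta)(x)$. Furthermore,
$$
\int_{\mathbb R^2}(a\cdot v)^2k_t^0(|v|)\,dv=\frac{|a|^2}t\int_0^t\frac1{4\pi t}\,\frac{2t'(t-t')}t\,dt'=\frac{|a|^2}{12\pi}.
$$
Therefore
$$
\Bigl|b_t(\eta)-\frac{|\nabla\eta|^2}{12\pi}\Bigr|\leq C[\eta]^2\bigl(\sqrt t+e^{-cr(x)^2/t}\bigr),\qquad e(\eta,T)\leq C[\eta]^2\sqrt T.
$$
Such $\eta$ are dense in $H^1(X)$, so~\eqref{dens} gives $e(\varphi,T)\to0$.

If $\varphi$ is regular, mollify it at scale $\epsilon$ in holomorphic charts, and use a cutoff to make the result constant in the $\epsilon$-discs about $\Sigma$. As $\varphi\in H^{1+\delta}_{loc}$, this yields $\eta$ with $\|\nabla(\varphi-\eta)\|\leq C\epsilon^a$ and $[\eta]\leq C\epsilon^{-b}$ for some $a,b>0$. Take $\epsilon=T^{1/(8b)}$ in~\eqref{dens}.
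\end{proof}

\begin{lemma}\label{core}
$\J(\lambda)$ is finite, $\J(\lambda)=o(\lambda)$, and
$$
\lim_{\lambda\to+\infty}\J(\lambda)=\begin{cases}\frac1{12\pi}\|\nabla\varphi\|^2,&\varphi\in H^1(X),\\ +\infty,&\varphi\notin H^1(X).\end{cases}
$$
For regular $\varphi$ the limit is approached at the rate $O(\lambda^{-\delta})$.
\end{lemma}
\begin{proof}
Write $W=\lambda t\,V\circ\xi$. Since $J\leq\la1/W\ra$, the range $t\geq1$ contributes $O(\lambda^{-1})$. From now on $t\leq1$.

\emph{Step 1: the bound $o(\lambda)$.} By~\eqref{J}, $J\leq\min\{1,\la(W-W(0))^2\ra\}$. With $\sigma=\lambda t$ this gives
$$
t\int J\,d\ell_t\leq C\min\{1,\sigma^2\epsilon(t)\},\qquad\epsilon(t)=\iint(V(x)-V(y))^2\,tk_t\,dA\,dA.
$$
By~\eqref{k}, $\epsilon(t)\leq C\|V\|^2$, and $\epsilon(t)\to0$ as $t\to0$ if $V$ is continuous. By density $\epsilon(t)\to0$ for all $V\in L^2$. The contribution of $t\leq1$ to $\J(\lambda)/\lambda$ is at most $C\int_0^\lambda\sigma^{-2}\min\{1,\sigma^2\epsilon(\sigma/\lambda)\}\,d\sigma$. This is finite and tends to zero by dominated convergence.

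\emph{Step 2: $\varphi\in H^1$.} Apply Lemma~\ref{Tay} with $\psi(s)=\varphi(\xi(s))-\varphi(\xi(0))$. The majorant $C\la|\psi|^3e^{2|\psi|}\ra$ of $|J-H|$ does not depend on $\lambda$. It is integrable against $d\ell_t\,dt/t$ by~\eqref{k} and~\eqref{Sb}. For each $t$ and almost every loop, both $J$ and $H$ tend to zero as $\lambda\to\infty$. By dominated convergence we may therefore replace $J$ by $H$. Rotation invariance of $\ell_t$ then gives
\begin{equation}\label{JH}
\J(\lambda)=\int_X\int_0^1h(\lambda tV(x))\,b_t(\varphi)(x)\,\frac{dt}t\,dA(x)+o(1).
\end{equation}
For almost every $x$, $h(\lambda tV(x))\,dt/t$ is a probability measure on $(0,\infty)$ that concentrates at $t=0$ as $\lambda\to\infty$. By Lemma~\ref{bt} the inner integral is at most $C(\varphi^\sharp)^2$ and tends to $|\nabla\varphi|^2/12\pi$ almost everywhere. This proves the limit.

If $\varphi$ is regular, split the integrals at $T=\lambda^{-1/2}$. For $t\geq T$ both $J$ and $H$ are $O(e^{-c\lambda t})$, because $\varphi$ is bounded. For $t\leq T$ the integral of $|J-H|$ is at most
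$$
C\iint|\varphi(x)-\varphi(y)|^3d^{-4}e^{-cd^2/T}dA\,dA=O(T^\delta),
$$
by H\"older continuity and~\eqref{Sb} with $p=5/2$. The integral of $H$ over $t\leq T$ differs from the limit by at most $e(\varphi,T)+Ce^{-c\sqrt\lambda}$. Lemma~\ref{bt} gives the rate.

\emph{Step 3: $\varphi\notin H^1$.} For $j\in\mathbb Z$ put $\varphi_j=\min\{\max\{\varphi,j\},j+1\}$ and $I_j=(e^{-2j}/\lambda,\,e^{2-2j}/\lambda)$. These intervals are disjoint, and each has $dt/t$-measure $2$. For $t\in I_j$ we have $\varphi_j\circ\xi=\Theta(W)$, where $\Theta$ is $\frac12$-Lipschitz and is constant on $(0,1]$ and on $[e^4,\infty)$. Hence $D(a,b)\geq c(\Theta(a)-\Theta(b))^2$ with an absolute $c$, and~\eqref{J} gives
$$
J(W)\geq c\iint\bigl(\varphi_j(\xi(s))-\varphi_j(\xi(s'))\bigr)^2ds\,ds'.
$$
If $\lambda$ is so large that $I_j\subset(0,1)$, the lower bound in~\eqref{k} yields, for $t\in I_j$,
$$
\int J\,d\ell_t\geq\frac ct\iint(\varphi_j(x)-\varphi_j(y))^2p_{\varepsilon t}\,dA\,dA=\frac{2c}t\bigl((1-e^{-\varepsilon t\Delta_0})\varphi_j,\varphi_j\bigr).
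$$
By the spectral theorem the right side tends to $2c\varepsilon\|\nabla\varphi_j\|^2$ as $t\to0$, where the norm is $+\infty$ if $\varphi_j\notin H^1$. Since $J\geq0$, we obtain $\liminf\J(\lambda)\geq c\sum_j\|\nabla\varphi_j\|^2$. If this sum were finite, the truncations of $\varphi$ at the levels $\pm n$ would be bounded in $H^1$, and $\varphi$ would belong to $H^1$.
\end{proof}

\section{Variation of the determinant under rough changes of the conformal factor}\label{S4}

Let $\varphi$ and $V$ be as in Section~\ref{S3}, and suppose that $\varphi$ has a value $\varphi(P)$ at each $P\in\Sigma$. Every conical metric has the form $\mu=V\mu_0$ for some model metric $\mu_0$ and some such $\varphi$. The Friedrichs Laplacian $\Delta_\mu$ is the operator of the form $\|\nabla v\|^2$, $v\in H^1(X)$, in $L^2(V\,dA)$. The embedding $H^1(X)\subset L^2(V\,dA)$ is compact, so the spectrum $0=\lambda_0<\lambda_1\leq\dots$ is discrete. Put
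$$
L(\lambda)=\sum_{j\geq1}\Bigl(\log\Bigl(1+\frac\lambda{\lambda_j}\Bigr)-\frac\lambda{\lambda_j}\Bigr),\qquad
S(\lambda)=\int_0^\infty\frac{dt}t\int_Xq_t\,\bigl(e^{-\lambda t}-e^{-\lambda tV}\bigr)\,dA,
$$
and let $L_0$ be the function $L$ for $\mu_0$. The integral $S$ converges absolutely. Indeed, $\|q_t\|\leq Ct^{-1/2}$ for $t\leq1$, $q_t$ is bounded for $t\geq1$, and
\begin{equation}\label{Fr}
\int_0^\infty\bigl(e^{-\lambda t}-e^{-\lambda tV}\bigr)\frac{dt}t=2\varphi
\end{equation}
with an integrand of constant sign.

\begin{lemma}\label{ident}
The series $L(\lambda)$ converges. There is a constant $b$ such that for $\lambda>0$
$$
L(\lambda)-L_0(\lambda)=\frac{\Vol(\mu_0)-\Vol(\mu)}{4\pi}\lambda\log\lambda+b\lambda-\log\frac{\Vol(\mu)}{\Vol(\mu_0)}+S(\lambda)+\J(\lambda).
$$
\end{lemma}
\begin{proof}
Let $R=(\Delta_0+1)^{-1}$. Its kernel is $O(1+|\log d|)$, so $U\mapsto R^{1/2}UR^{1/2}$ is continuous from $L^2(X)$ to the Hilbert--Schmidt class. Thus the Carleman determinant~\cite{Si}
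$$
\mathcal D(U)={\det}_2\bigl(I+R^{1/2}(U-1)R^{1/2}\bigr)
$$
is continuous on $L^2(X)$. We compute $\mathcal D(\lambda V)$ in two ways.

First put $B=R^{1/2}VR^{1/2}$ and $A=B-R$. The operator $I+A$ is positive and invertible. The Hilbert--Schmidt operator $(I+A)^{-1}B$ is similar to a selfadjoint one. Its eigenvalue equation is the weak form of $Vv=\nu(\Delta_0+V)v$, $v\in H^1$, so its eigenvalues are $(1+\lambda_j)^{-1}$, $j\geq0$. In particular $\sum_{j\geq1}\lambda_j^{-2}<\infty$. Apply the identity
$$
{\det}_2\bigl((I+A)(I+A')\bigr)={\det}_2(I+A)\,{\det}_2(I+A')\,e^{-\Tr AA'}
$$
with $A'=(\lambda-1)(I+A)^{-1}B$. This gives
\begin{equation}\label{D1}
\mathcal D(\lambda V)=\alpha\lambda\,e^{\beta\lambda+L(\lambda)}
\end{equation}
with constants $\alpha,\beta$. To find $\alpha$, let $\lambda\to0$ in $\mathcal D(\lambda V)={\det}_2(I-R+\lambda B)$. The kernel of $I-R$ consists of the constants, and the perturbed eigenvalue is $\lambda\Vol(\mu)/\Vol(\mu_0)+O(\lambda^2)$. Hence $\alpha/\Vol(\mu)$ does not depend on $V$.

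Next let $U$ lie between two positive constants, and put $U_\theta=1+\theta(U-1)$. Then
$$
\begin{aligned}
\partial_\theta\log\mathcal D(U_\theta)&=\Tr(U-1)\bigl((\Delta_0+U_\theta)^{-1}-R\bigr)\\
&=\int_0^\infty\Tr(U-1)\bigl(e^{-t(\Delta_0+U_\theta)}-e^{-t(\Delta_0+1)}\bigr)dt.
\end{aligned}
$$
By Duhamel's formula the integrand is bounded near $t=0$. Integration over $\theta\in[0,1]$ and the Feynman--Kac formula give
\begin{equation}\label{D2}
\log\mathcal D(U)=\int_0^\infty\frac{dt}t\int\Bigl(e^{-t}-e^{-t\la U\ra}-te^{-t}\la U-1\ra\Bigr)d\ell_t.
\end{equation}
The expression in parentheses is bounded in absolute value by $t^2\la(U-1)^2\ra$, and for $t\geq1$ also by $Ct^{-1}\la U+U^{-1}\ra$. By truncation and dominated convergence, \eqref{D2} holds for all $U>0$ with $U^{\pm1}\in L^2$.

Subtract~\eqref{D2} for $U=\lambda$ from~\eqref{D2} for $U=\lambda V$, and use $-e^{-\la W\ra}=J(W)-\la e^{-W}\ra$. We obtain
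$$
\log\frac{\mathcal D(\lambda V)}{\mathcal D(\lambda)}=\J(\lambda)+\int_0^\infty\frac{dt}t\int_X\Bigl(\frac1{4\pi t}+q_t\Bigr)\Bigl(e^{-\lambda t}-e^{-\lambda tV}-\lambda te^{-t}(V-1)\Bigr)dA.
$$
The part containing $q_t$ is $S(\lambda)$ plus a multiple of $\lambda$. The other part is evaluated by
$$
\int_0^\infty\bigl(e^{-t}-e^{-tv}-te^{-t}(v-1)\bigr)t^{-2}dt=v-v\log v-1.
$$
It equals $\frac1{4\pi}(\Vol(\mu_0)-\Vol(\mu))\lambda\log\lambda$ plus a multiple of $\lambda$. Comparison with~\eqref{D1}, written for $V$ and for $1$, completes the proof.
\end{proof}

\begin{lemma}\label{Slim}
As $\lambda\to+\infty$,
$$
S(\lambda)\to\frac1{6\pi}\int K_0\varphi\,dA+\frac16\sum_{P\in\Sigma}(\gamma_P^{-1}-\gamma_P)\varphi(P).
$$
For regular $\varphi$ the error is $O(\lambda^{-\delta})$.
\end{lemma}
\begin{proof}
The expansion~\eqref{H3} holds for all $t>0$ with remainder $O(\min\{t,1\})$. This remainder contributes at most $C\lambda^{-1}\int(1+V^{-1})dA$. By~\eqref{Fr} the term with $K_0$ contributes $\frac1{6\pi}\int K_0\varphi\,dA$. With $t=\sigma/\lambda$, the contribution of $P$ is
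$$
\int_0^\infty\frac{d\sigma}\sigma\int_X\frac{\chi_P}tQ_P\Bigl(\frac{d(x,P)}{\sqrt t}\Bigr)\bigl(e^{-\sigma}-e^{-\sigma V}\bigr)dA.
$$
The function $y\mapsto\exp(-\sigma e^{2y})$ is Lipschitz and $\varphi$ has a value at $P$. So for fixed $\sigma$ the inner integral tends to
$$
\tfrac1{12}(\gamma_P^{-1}-\gamma_P)\bigl(e^{-\sigma}-\exp(-\sigma e^{2\varphi(P)})\bigr).
$$
Considering separately $|\log\sigma|\leq4|\varphi|$ and $|\log\sigma|>4|\varphi|$, we see that
$$
|e^{-\sigma}-e^{-\sigma V}|\leq C(1+\varphi^2)/(1+\log^2\sigma).
$$
The means of $\varphi^2$ over balls centred at $P$ are bounded, so the inner integral is $O((1+\log^2\sigma)^{-1})$ uniformly in $\lambda$. Dominated convergence and~\eqref{Fr} give the limit. If $\varphi$ is H\"older continuous, the inner integral differs from its limit by $O(t^\delta\sigma e^{-c\sigma})$, which gives the rate.
\end{proof}

From now on we write $Z(\mu)=\log\bigl(\Det'\Delta_\mu/\Vol(\mu)\bigr)$.

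\begin{theorem}\label{T1}
The determinant of $\Delta_\mu$, $\mu=e^{2\varphi}\mu_0$, exists if and only if $\varphi\in H^1(X)$. In that case
\begin{equation}\label{Pol}
Z(\mu)-Z(\mu_0)=-\frac1{12\pi}\int_X\bigl(|\nabla\varphi|^2+2K_0\varphi\bigr)dA+\frac16\sum_{P\in\Sigma}(\gamma_P-\gamma_P^{-1})\varphi(P).
\end{equation}
If $\varphi$ is regular, then $\zeta$ is holomorphic in a neighbourhood of zero.
\end{theorem}
\begin{proof}
For $1<\Re s<2$ and $a>0$,
$$
\int_0^\infty\lambda^{-s-1}\bigl(\log(1+\lambda/a)-\lambda/a\bigr)d\lambda=\frac{\pi a^{-s}}{s\sin\pi s}.
$$
We have $L=O(\lambda^2)$ at zero. At infinity $L=O(\lambda\log\lambda)$, by Weyl's law for $\mu_0$ and Lemmas~\ref{core}--\ref{Slim}. All terms of $L$ have the same sign, so the series $\zeta(s)$ converges for $\Re s>1$. Lemma~\ref{ident} gives
\begin{equation}\label{Mel}
\zeta(s)-\zeta_0(s)=\frac{s\sin\pi s}\pi\Bigl(E(s)+\int_1^\infty\lambda^{-s-1}\Xi(\lambda)\,d\lambda\Bigr),\qquad\Xi=S+\J-\log\frac{\Vol(\mu)}{\Vol(\mu_0)},
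\end{equation}
where $E$ is holomorphic in $\Re s<2$ except for a pole at $s=1$.

Let $\varphi\in H^1$. By Lemmas~\ref{core} and~\ref{Slim}, $\Xi$ has a finite limit $\Xi(\infty)$. The integral in~\eqref{Mel} is then holomorphic in $\Re s>0$ and equals $\Xi(\infty)/s+o(1/s)$ as $s\to0+$. Hence the determinant exists and $\zeta'(0)-\zeta_0'(0)=\Xi(\infty)$, which is~\eqref{Pol}. If $\varphi$ is regular, then $\Xi=\Xi(\infty)+O(\lambda^{-\delta})$, and the right side of~\eqref{Mel} is holomorphic near zero.

Now let $\varphi\notin H^1$, and suppose that the determinant exists. Since $S$ is bounded on $[1,\infty)$, \eqref{Mel} shows that $\mathcal M(s)=\int_1^\infty\lambda^{-s-1}\J(\lambda)\,d\lambda$ continues to $\Re s>0$ with at most a pole at $s=1$. There is no such pole, because $\J=o(\lambda)$ implies $(s-1)\mathcal M(s)\to0$ as $s\to1+$. The Mellin transform of a nonnegative function is singular at its abscissa of convergence (Landau's theorem). Thus the integral $\mathcal M(s)$ converges for all $s>0$. As $\J\to+\infty$, we get $s\mathcal M(s)\to+\infty$ as $s\to0+$. By~\eqref{Mel}, $(\zeta(s)-\zeta_*)/s\to+\infty$, a contradiction.
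\end{proof}

\section{Explicit formula for $\Det'\Delta_F$}\label{S5}

Fix a canonical homology basis on $X$. Let $v=(v_1,\dots,v_g)$ be the normalized holomorphic differentials, $\mathbb B$ the period matrix, $\theta$ the theta function and $E(P,Q)$ the prime form. For $y\in\mathbb R^g$ put $|y|_{\mathbb B}^2=y^T(\Im\mathbb B)^{-1}y$. For a divisor $D$ of degree $g-1$, let $a(D)$ be its Abel image plus the vector of Riemann constants. The quantities
$$
\hat\theta(D)=e^{-\pi|\Im a(D)|_{\mathbb B}^2}\,|\theta(a(D))|,\qquad\E(P,Q)=e^{-\pi|\Im\int_P^Qv|_{\mathbb B}^2}\,|E(P,Q)|
$$
are single valued. Differentials and $\E$ are evaluated in local parameters; thus $\E(P,Q)\sim|x(P)-x(Q)|$ near the diagonal. At a point $O$ that is not a Weierstrass point put
$$
\mathcal C(O)=\Bigl|\det\Bigl(\frac{v_j^{(k-1)}(O)}{(k-1)!}\Bigr)_{j,k=1}^g\Bigr|^{-1}\lim_{Q\to O}\frac{\hat\theta(gO-Q)}{|x(Q)-x(O)|^g}.
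$$
For $g=0$ set $\mathcal C=\det\Im\mathbb B=1$, and $\E(z,w)=|z-w|$ in an affine coordinate.

Let $\omega\neq0$ be a meromorphic differential. Choose a local parameter $x$ centred at each point $P$, and write $\omega=(\omega_Px^{d_P}+\dots)dx$ with $\omega_P\neq0$. For a generic point $O$ define
\begin{equation}\label{tau}
|\tau(X,\omega)|^2=\mathcal C(O)^{4/3}\left(\frac{|\omega(O)|}{\prod_P\E(O,P)^{d_P}}\right)^{2(g-1)/3}\prod_{\{P,Q\}}\E(P,Q)^{d_Pd_Q/3},
\end{equation}
where the last product is over unordered pairs of distinct points of the divisor of $\omega$. The proof of Lemma~\ref{model} shows that this does not depend on $O$. In~\eqref{main} we take $\omega=df$, with $x^{n_P}=f-f(P)$ at finite points and $x^{n_P}=1/f$ at poles. Then~\eqref{tau} is the squared modulus of the Kokotov--Korotkin expression for the Bergman tau-function~\cite{KK09,KKZ}, written in single valued form and with its constant factor fixed. The proofs below use only~\eqref{tau}. Put
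$$
\kappa_g=\kappa^{1-g}(2\pi)^{-4g/3},\qquad T(X,\omega)=\kappa_g\det\Im\mathbb B\,|\tau(X,\omega)|^2.
$$

We rely on the following published results.

\smallskip\noindent(a) \emph{The Arakelov metric}~\cite{Fal,Fay}. Let $\nu$ be the canonical probability measure on $X$. Let $G$ be the Arakelov Green function, so that $\log G(P,\cdot)$ has Laplacian $2\pi(\delta_P-\nu)$ and zero $\nu$-mean. The Arakelov metric $\mu_A=e^{2\psi}|dx|^2$ is smooth and satisfies
\begin{equation}\label{Ar}
K_A\,dA_A=2\pi(2-2g)\nu,\qquad G(P,Q)=\E(P,Q)\,e^{(\psi(P)+\psi(Q))/2}.
\end{equation}

\noindent(b) \emph{Faltings' formula}~\cite{Fal}. For generic $P_1,\dots,P_g,Q$ the invariant $\delta_X$ satisfies
$$
\hat\theta\Bigl(\sum_jP_j-Q\Bigr)=\frac{e^{-\delta_X/8}}{(\det\Im\mathbb B)^{3/4}}\,\frac{|\det v_j(P_k)|\,\prod_je^{-\psi(P_j)}G(P_j,Q)}{\prod_{j<k}G(P_j,P_k)}.
$$

\noindent(c) \emph{Wentworth's theorem}~\cite{Wen}. $Z(\mu_A)=\log\kappa_g-\delta_X/6$.

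\smallskip\noindent For $g=0$ take $\mu_A=e\,(1+|z|^2)^{-2}|dz|^2$, its normalized area as $\nu$, and $\delta_X=0$. Then (a) is elementary, and (c) is the classical value $e^{1/2-4\zeta_R'(-1)}$ of the determinant of the unit sphere, rescaled.

\smallskip\noindent(d) \emph{Kalvin's anomaly formula}~\cite[Theorem 1.1]{K21}, which we need only for a model metric $\mu=e^{2\phi}\mu_A$:
$$
\begin{aligned}
Z(\mu)-Z(\mu_A)={}&-\frac1{12\pi}\int\phi\,(K_\mu\,dA_\mu+K_A\,dA_A)\\
&+\sum_P\Bigl\{\frac{\gamma_P-1}6\Bigl(\frac{u_P}{\gamma_P}-\psi(P)\Bigr)-\mathsf C(\gamma_P)\Bigr\}.
\end{aligned}
$$

\begin{lemma}\label{model}
Let $\mu$ be a model metric on $X$, and put $\sigma=\frac12\log(|\omega|^2/\mu)$. Then
$$
Z(\mu)=\log T(X,\omega)+\frac1{12\pi}\int_X\sigma K_\mu\,dA_\mu+\sum_Pt_P,
$$
where
$$
t_P=\frac16\Bigl(d_P+1-\frac1{\gamma_P}\Bigr)u_P-\frac16(d_P+\gamma_P-1)\log|\omega_P|-\mathsf C(\gamma_P).
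$$
\end{lemma}
\begin{proof}
Since $\mathsf C(1)=0$, only finitely many $t_P$ are nonzero. Put $\sigma_A=\log|\omega|-\psi$, so that $\phi=\sigma_A-\sigma$. Away from finitely many points, $\sigma_A$ and $\sigma$ have Laplacians $K_A\,dA_A$ and $K_\mu\,dA_\mu$. Near $P$, up to smooth terms vanishing at $P$,
$$
\sigma_A=d_P\log|x|+\log|\omega_P|-\psi(P),\qquad\sigma=(d_P-\gamma_P+1)\log|x|+\log|\omega_P|-u_P.
$$
Green's formula on the complement of small discs gives
$$
\int\sigma K_A\,dA_A-\int\sigma_AK_\mu\,dA_\mu=2\pi\sum_P\Bigl\{d_P(u_P-\psi(P))+(\gamma_P-1)(\psi(P)-\log|\omega_P|)\Bigr\}.
$$
Put $\Psi=\sum d_P\psi(P)$, $\Omega=\sum d_P\log|\omega_P|$ and $c=\int\sigma_A\,d\nu$. Insert the last identity into (d) and use~\eqref{Ar}. The lemma is reduced to
\begin{equation}\label{red}
Z(\mu_A)+\frac{g-1}3c-\frac\Psi6=\log T(X,\omega)-\frac\Omega6.
\end{equation}
In (b) let all $P_j\to O$ and then $Q\to O$. This gives
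$$
\mathcal C(O)=e^{-\delta_X/8}(\det\Im\mathbb B)^{-3/4}e^{-g(g-1)\psi(O)/2}.
$$
Hence, by (c),
\begin{equation}\label{ZA}
Z(\mu_A)=\log\bigl(\kappa_g\det\Im\mathbb B\;\mathcal C(O)^{4/3}\bigr)+\tfrac23g(g-1)\psi(O).
\end{equation}
Comparing Laplacians and means, we see that $\sigma_A=c+\sum d_P\log G(\cdot,P)$. Put $l(O)=\log|\omega(O)|-\sum d_P\log\E(O,P)$. By~\eqref{Ar} and $\sum d_P=2g-2$,
\begin{equation}\label{c1}
g\psi(O)=l(O)-\Psi/2-c.
\end{equation}
Let $O\to P$ in~\eqref{c1}, multiply by $d_P$ and sum over $P$. With $\Pi=\sum_{\{P,Q\}}d_Pd_Q\log\E(P,Q)$ we obtain
\begin{equation}\label{c2}
(2g-2)c+(2g-1)\Psi=\Omega-2\Pi.
\end{equation}
By~\eqref{ZA}, \eqref{c1} and~\eqref{c2}, the left side of~\eqref{red} equals
$$
\log\bigl(\kappa_g\det\Im\mathbb B\;\mathcal C(O)^{4/3}\bigr)+\tfrac23(g-1)l(O)+\tfrac13\Pi-\tfrac16\Omega.
$$
By~\eqref{tau} this is the right side of~\eqref{red}.
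\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T2}
Let $f:X\to Y$ be a holomorphic map of degree $N\geq1$ between compact connected Riemann surfaces. Let $\m$ be a conical metric on $Y$ for which $u$ has a value at each critical value of $f$. Then the determinant of the Friedrichs Laplacian $\Delta_F$ on $(X,f^*\m)$ exists if and only if $\m$ has finite energy. If $\partial\bar\partial u\in L^p_{loc}$ everywhere for some $p>1$, the zeta function of $\Delta_F$ is holomorphic at zero.

Let $\m$ have finite energy, and let $\omega\neq0$ be a meromorphic differential on $Y$. Choose local parameters $z$ at $q\in Y$ and $x$ at $P\in f^{-1}(q)$ so that $z\circ f=x^{n_P}$. Then, with $q=f(P)$,
\begin{equation}\label{gen}
\begin{aligned}
\frac{\Det'\Delta_F}{\Vol(f^*\m)}={}&\frac{T(X,f^*\omega)}{T(Y,\omega)^N}\left(\frac{\Det'\Delta_\m}{\Vol(\m)}\right)^N\\
&\times\prod_{P:\,n_P>1}\Lambda(n_P,\gamma_q)\,|\omega_q|^{(1-n_P)/3}\exp\left\{\Bigl(n_P-\frac1{n_P}\Bigr)\frac{u_q}{6\gamma_q}\right\}.
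\end{aligned}
\end{equation}
In particular, for $Y=\CP$ formula~\eqref{main} holds.
\end{theorem}
\begin{proof}
Choose a model metric $\m_0$ on $Y$ that has the same angles as $\m$ and is also flat near the critical values of $f$. Then $f^*\m_0$ is a model metric on $X$. Write $\m=e^{2\varphi}\m_0$, so that $f^*\m=e^{2\varphi\circ f}f^*\m_0$. By change of variables, $\varphi\circ f$ satisfies the assumptions of Section~\ref{S4}, and it is regular if $\varphi$ is. Since finite sets are removable for $H^1$, we have $\varphi\circ f\in H^1(X)$ exactly when $\varphi\in H^1(Y)$. The first two assertions therefore follow from Theorem~\ref{T1}.

We next prove~\eqref{gen} for $\m_0$. Apply Lemma~\ref{model} to $(X,f^*\m_0,f^*\omega)$ and to $(Y,\m_0,\omega)$, and subtract $N$ times the second identity from the first. The curvature integrals cancel. For $P\in f^{-1}(q)$ and $n=n_P$ we have
$$
\gamma_P=n\gamma_q,\qquad d_P+1=n(d_q+1),\qquad u_P=u_q+\log n,\qquad|(f^*\omega)_P|=n|\omega_q|.
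$$
Substitution into the formula for $t_P$ gives
$$
t_P-nt_q=\Bigl(n-\frac1n\Bigr)\frac{u_q}{6\gamma_q}+\frac{1-n}3\log|\omega_q|+\log\Lambda(n,\gamma_q),
$$
which vanishes for $n=1$. Since $\sum_{P\in f^{-1}(q)}n_P=N$, summation over $P$ proves~\eqref{gen} for $\m_0$.

Finally, apply~\eqref{Pol} on $X$ and on $Y$. The integral over $X$ is $N$ times the integral over $Y$. Hence, when $\m_0$ is replaced by $\m$, the quantity $Z(f^*\m_0)-NZ(\m_0)$ increases by
$$
\frac16\sum_P\Bigl\{n_P\gamma_q-\frac1{n_P\gamma_q}-n_P\Bigl(\gamma_q-\frac1{\gamma_q}\Bigr)\Bigr\}\varphi(q)=\sum_{P:\,n_P>1}\Bigl(n_P-\frac1{n_P}\Bigr)\frac{\varphi(q)}{6\gamma_q}.
$$
At the same time $u_q$ increases by $\varphi(q)$. This proves~\eqref{gen}.

For $Y=\CP$ take $\omega=dz$ and the parameters $z-q$ and $1/z$. Then $|\omega_q|=1$ for all $q$, and~\eqref{tau} gives $T(\CP,dz)=\kappa$. Thus~\eqref{gen} becomes~\eqref{main}.
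\end{proof}

\end{document}
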